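\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{basic}{Basic Lemma}

\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\la{\lambda}
\def\vare{\varepsilon}
\def\ucal{\mathcal U}
\def\vcal{\mathcal V}
\def\fcal{\mathcal F}
\def\gfr{\mathfrak g}
\def\wfr{\mathfrak w}
\def\vfr{\mathfrak v}
\def\ffr{\mathfrak f}
\def\psf{\mathsf p}
\def\vsf{\mathsf v}
\def\usf{\mathsf u}
\def\zsf{\mathsf z}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[A short proof of measure rigidity for solvable groups]{A short proof of characteristic free measure rigidity for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a one dimensional split torus in an almost simple group over a local field of any characteristic, and let $U$ be an associated horospherical subgroup. Mohammadi and Salehi Golsefidy proved that every $SU$-invariant, $U$-ergodic probability measure on a homogeneous space is homogeneous. We give a short proof of this theorem in its full generality. It uses neither entropy nor the structure theory of unipotent groups.
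\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Over local fields of characteristic zero, the ergodic invariant probability measures of unipotent flows were classified by Ratner~\cite{R1,R2,R3}, and by Margulis and Tomanov~\cite{MT}. The proofs enlarge the stabilizer of the measure by following two nearby orbits until they separate. In positive characteristic this scheme meets an obstacle: a closed group of unipotent matrices need not be a manifold.

Einsiedler and Ghosh~\cite{EG} treated actions of semisimple groups in large characteristic, by the method of~\cite{E}. Mohammadi and Salehi Golsefidy~\cite{MS} removed the condition on the characteristic, and needed invariance only under a solvable subgroup. Their work is applied in~\cite{ELM}. The purpose of this paper is to give a simpler proof of their main theorem. The example to keep in mind is the upper triangular subgroup of a copy of $\SL_2(\mathbb F_q((t^q)))$ inside $\SL_d(\mathbb F_q((t)))$.

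The general setting, taken from~\cite{MS}, is as follows. For each $v$ in a finite set $\mathcal T$, let $\mathbb G_v$ be a linear algebraic group over a local field $k_v$. Let $\Gamma$ be a discrete subgroup of
\[
G=\prod_{v\in\mathcal T}\mathbb G_v(k_v).
\]
Choose $w\in\mathcal T$, a closed subfield $k'\subset k_w$, and a finite extension $k''/k'$. Let $\mathbb H'$ be a connected semisimple $k''$-group which is $k''$-almost simple and $k''$-isotropic, and let $\mathbb H=\mathcal R_{k''/k'}(\mathbb H')$ be its Weil restriction. Let $\mathbb S$ be the image of a non central $k'$-cocharacter $\la$ of $\mathbb H$, and let $s'\in\mathbb S(k')$ generate an unbounded group. Denote by $\mathbb U$ the horospherical subgroup expanded by $s'$, so that
\[
\mathbb U(k')=\{h\in\mathbb H(k'):s'^{-n}hs'^{n}\to e\text{ as }n\to\infty\}.
\]
Finally, let $\iota:\mathbb H\times_{k'}k_w\to\mathbb G_w$ be a $k_w$-homomorphism with solvable kernel, and write $S=\iota(\mathbb S(k'))$ and $U=\iota(\mathbb U(k'))$.

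The stabilizer $\Sigma=\{g\in G:g_*\mu=\mu\}$ of a probability measure $\mu$ on $G/\Gamma$ is a closed subgroup of $G$. The measure is {\it homogeneous} if it is carried by a single closed $\Sigma$-orbit.

\begin{thm}[Solvable case, {\cite[Thm.~1.1]{MS}}]\label{thm:main}
Every $SU$-invariant, $U$-ergodic probability measure on $G/\Gamma$ is homogeneous.
\end{thm}

As in~\cite{MS}, the result for semisimple groups is a consequence.

\begin{thm}[Semisimple case, {\cite[Thm.~1.2]{MS}}]
Suppose that $k''=k'$ and that $\mathbb H$ is simply connected. Then every probability measure on $G/\Gamma$ which is invariant and ergodic under $\iota(\mathbb H(k'))$ is homogeneous.
\end{thm}

\begin{proof}
In a unitary representation of $\mathbb H(k')$ without nonzero fixed vectors, matrix coefficients vanish at infinity~\cite{HM}. As $\mathbb U(k')$ is unbounded, the measure is $U$-ergodic, and Theorem~\ref{thm:main} applies.
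\end{proof}

Let us describe the proof of Theorem~\ref{thm:main}. Fix $s\in S$ which expands $U$, and let $\ucal$ be the full subgroup of $\Sigma$ expanded by $s$. There are four parts.

\begin{enumerate}
\item The group $\ucal$ is algebraic over a subfield (\S\ref{sec:alg}). This is an induction on the weights of $s$, based on one polynomial identity.
\item The displacement between two nearby typical points, once magnified by a power of $s^{-1}$, is close to an explicit group $Q$ (\S\ref{sec:basic}). For this we track the size of a single polynomial.
\item We have $Q\subset\Sigma$ (\S\ref{sec:count}). Otherwise the typical points could be covered by too few small boxes to carry the measure.
\item By Fubini's theorem, nearby typical points then lie on one $\Sigma$-orbit (\S\ref{sec:end}).
\end{enumerate}

Several ingredients of~\cite{MS} are thus not needed: Tits' theory of unipotent groups, quasi-regular maps and the separate treatment of the normalizer of $\ucal$, the entropy theorem~\cite[Thm.~9.7]{MT}, the reduction to Zariski dense measures, and the classification of measures invariant under a normal subgroup. We rely only on pointwise ergodic theorems, calculus over local fields, and a few textbook facts on algebraic groups, which are stated where they are used. No result of~\cite{MS} or~\cite{MT} is assumed, and all local fields are treated at once.

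Many of the ideas are borrowed. The statement in (1) is due to~\cite[Prop.~4.1]{MS}, where the proof is different. Part (2) is a streamlined form of~\cite[\S\S6--8]{MT}, which builds on Ratner's work, and the group $\fcal$ that appears there comes from~\cite{MT}. The inequality in Lemma~\ref{lem:moduli} and the determinant argument behind it are from~\cite[\S6]{MS}, following Shah~\cite{Sh}. Counting boxes where~\cite{MT} uses entropy goes back to Ratner~\cite{R1}; see the notes to~\cite[Ch.~5]{Mo}. Our count combines a variant of Hopf's argument with the principle that porosity at a positive proportion of scales lowers dimension, cf.~\cite{KR}. The use of Fubini's theorem in (4) is standard, cf.~\cite{R1,E}.

We end with a remark on scope. The proof allows $\prod_{v\neq w}\mathbb G_v(k_v)$ to be replaced by any locally compact second countable group, and it uses $\mathbb H$ only through property~(c) below. We do not revisit the algebraic and arithmetic descriptions of $\Sigma$ which supplement Theorem~\ref{thm:main} in~\cite{MS}.

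\section{Notation and preliminary lemmas}\label{sec:prelim}

\subsection{Reduction to matrices}\label{sec:reduction}
We will show that $\mu$ is homogeneous under the following hypotheses.
\begin{itemize}
\item[(a)] $G=\GL_d(k)\times G'$, where $k$ is a local field and $G'$ is locally compact and second countable; $\Gamma\subset G$ is a discrete subgroup, and $X=G/\Gamma$.
\item[(b)] In some basis $\la(t)=\mathrm{diag}(t^{a_1},\dots,t^{a_d})$, with integers $a_1\geq\dots\geq a_d$. Each element $u$ of the subgroup $U\subset\GL_d(k)$ satisfies $\la(t)u\la(t)^{-1}\to e$ as $t\to0$.
\item[(c)] If $\xi\neq0$ is a $U$-fixed vector in a continuous, finite dimensional representation of $\GL_d(k)$ over a local field, and $|t|>1$, then $\la(t)^n\xi\not\to0$ as $n\to\infty$.
\item[(d)] The probability measure $\mu$ on $X$ is invariant under $\la(k^\times)$ and $U$, and the only $U$-fixed vectors in $L^2(\mu)$ are the constants.
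\end{itemize}

We are free to embed $G$ as a closed subgroup of a larger group $\tilde G$. Indeed, $G/\Gamma$ is closed in $\tilde G/\Gamma$. An element of $\tilde G$ which preserves $\mu$ sends some point of $G/\Gamma$ into $G/\Gamma$, so it lies in $G$. Thus neither $\Sigma$ nor the conclusion changes.

In particular, if $l\subset k$ is a closed subfield of finite degree, we may replace $k$ by $l$, the group $\GL_d(k)$ by $\GL_{d[k:l]}(l)$, and $\la$ by its restriction to $l^\times$. This preserves (a)--(d). We call it {\it restricting scalars}.

\begin{lem}\label{lem:reduction}
In the setting of Theorem~\ref{thm:main}, conditions {\rm(a)--(d)} hold with $k=k'$ after $G$ is enlarged.
\end{lem}

\begin{proof}
Since $\mathbb S(k')$ is unbounded, $k'$ is infinite. So it is a local field and $[k_w:k']<\infty$. Use closed embeddings $\mathbb G_w(k_w)\subset\GL_n(k_w)\subset\GL_d(k')$, and let $G'$ be the product of the other factors of $G$. After inverting $\la$ if necessary, (a), (b) and (d) hold for $\iota\circ\la$.

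A representation as in (c) pulls back to $M=\mathbb H(k')=\mathbb H'(k'')$. Put $s=\la(t)\in M$. By the universal property of Weil restriction, $\la$ extends to a $k''$-cocharacter of $\mathbb H'$. We need two standard facts on semisimple groups; see~\cite[\S\S20--21]{B} and~\cite[Ch.~I, \S2.5]{Mar}.
\begin{itemize}
\item Let $P$ be the parabolic subgroup of those $h\in M$ for which $s^nhs^{-n}$ converges. The open cell $P\,\mathbb U(k')$ is dense in $M$ for the Hausdorff topology.
\item A product of conjugates of $s$ in $M$ equals $e$. Namely, the sum of the conjugates of a cocharacter under the relative Weyl group is invariant under that group, hence zero.
\end{itemize}
The vectors $\zeta$ with $s^n\zeta\to0$ form a $P$-invariant subspace $E$. Suppose $\xi\in E$. The first fact gives $M\xi\subset E$, so the determinant of $s$ on the span of $M\xi$ has absolute value less than $1$. By the second fact this determinant is a root of unity, a contradiction.
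\end{proof}

From now on we assume (a)--(d). Restricting scalars, we also assume $k\neq\mathbb C$. The absolute value of $k$ is the normalized one.

\subsection{Weights and boxes}
Write $\gfr=\mathrm{Mat}_d(k)=\bigoplus_j\gfr_j$, where conjugation by $\la(t)$ acts on $\gfr_j$ as $t^j$. Put
\[
\wfr^\pm=\bigoplus_{\pm j>0}\gfr_j,\qquad W^\pm=1+\wfr^\pm,\qquad Z=(\gfr_0\cap\GL_d(k))\times G',\qquad P^\pm=ZW^\pm.
\]
Then $U\subset W^+$. For $u\in W^+$, the map
\begin{equation}\label{eq:curve}
u(t)=\la(t)u\la(t)^{-1}\quad(t\neq0),\qquad u(0)=e,
\end{equation}
is polynomial in $t$. Fix $s=\la(t_0)$ with $|t_0|>1$, and let $\tau(g)=sgs^{-1}$, both on $G$ and on $\gfr$. For $z\in Z$ and $w\in W^\pm$ we have $\tau^{\mp n}(zw)\to z$, uniformly on compact sets.

Let $\|\cdot\|$ be the largest absolute value of a matrix entry. A {\it box} is a set
\[
O=\{g\in\gfr:\|g-1\|\leq\vare\}\times O',
\]
where $0<\vare<1/d$ and $O'$ is a compact neighborhood of $e$ in $G'$. The boxes form a basis of compact neighborhoods of $e$ in $G$. Since $\tau$ merely rescales each entry, $\tau^{\mp1}(O\cap P^\pm)\subset O$, and
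\begin{equation}\label{eq:convex}
g\in O\text{ and }\tau^{-n}(g)\in O\quad\Longrightarrow\quad\tau^{-i}(g)\in O\text{ for }0\leq i\leq n.
\end{equation}

\subsection{Cross-sections}
A polynomial on $G$ means a polynomial in the entries of the first coordinate, and the Zariski topology of $G$ is defined accordingly. By Gaussian elimination, $P^-W^+=\{D\neq0\}$, where $D$ is a product of leading principal minors. The $W^+$-component of $g\in P^-W^+$ is polynomial in $g$ and $1/D(g)$. Note that $D\circ\tau=D$.

Call a subgroup $N$ of $\GL_d(k)$ {\it algebraic} if it is Zariski closed in $\GL_d(k)$. Its Zariski closure over $\bar k$ is then a smooth group defined over $k$~\cite[AG.14.4]{B}, so $N$ is an analytic submanifold~\cite[Ch.~I, \S2.5]{Mar}. We write $\Lie(N)\subset\gfr$ for its tangent space at $e$. If $\tau(N)=N$, then $\Lie(N)$ is the sum of its weight spaces, and $\tau$ multiplies the Haar measure of $N$ by $|\det(\tau|_{\Lie(N)})|$. The Haar measure of a set $A$ is written $|A|$. For the inverse function theorem and the change of variables formula over $k$, see~\cite[\S\S5, 10]{Bou}.

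\begin{lem}\label{lem:section}
Let $N\subset W^+$ be an algebraic subgroup with $\tau(N)=N$. Let $\vfr$ be a $\tau$-invariant complement of $\Lie(N)$ in $\wfr^+$, and put $\vcal=1+\vfr$.
\begin{enumerate}
\item Each $g\in P^-W^+$ factors uniquely as $g=\psf(g)\vsf(g)\usf(g)$ with factors in $P^-$, $\vcal$ and $N$. On $\GL_d(k)$ the maps $\psf,\vsf,\usf$ are analytic, and they commute with $\tau$.
\item For some integer $c\geq0$, the map $\Psi(g)=D(g)^c(\vsf(g)-1)$ extends to a polynomial map $\Psi:G\to\vfr$ which commutes with $\tau$.
\item There is a box $O$, with $OO\subset P^-W^+$, such that the following holds for $B=N\cap\Int O$. If $\phi\in L^1(B)$ and $g\in O$, the image of the measure $\phi(u)\,du$ under $u\mapsto\usf(ug)$ has a density $\phi_g$. The map $g\mapsto\phi_g\in L^1(N)$ is continuous, and $\phi_e=\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The product map $\vcal\times N\to W^+$ is an analytic isomorphism near $(e,e)$. It commutes with the contraction $\tau^{-1}$, so it is an analytic isomorphism globally. This gives (1).

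Expand the $\gfr_j$-component of $\vsf|_{W^+}$ in a power series at $e$. By equivariance only monomials of weight $j$ occur. There are finitely many of these, as all the variables have positive weight. So $\vsf|_{W^+}$ is polynomial near $e$, and by equivariance everywhere. This gives (2).

The map $(u,g)\mapsto(\usf(ug),g)$ is an analytic isomorphism near $(e,e)\in N\times\GL_d(k)$, because $\usf$ is the identity on $N$. If $O$ is small and $\phi\in C_c(B)$, the change of variables formula shows that $\phi_g(u)$ is continuous and compactly supported on $N\times O$. Taking the image of a measure does not increase its total variation, so (3) follows by density.
\end{proof}

\subsection{Homogeneous measures}
The following fact is well known.

\begin{lem}\label{lem:orbit}
If $\mu(\Sigma x)>0$ for some $x\in X$, then $\mu$ is homogeneous.
\end{lem}

\begin{proof}
By ergodicity $\mu(\Sigma x)=1$. So the stabilizer of $x$ in $\Sigma$ is a lattice, and $\Sigma$ is unimodular. Suppose $x_i\in\Sigma x$ and $x_i\to y$. Choose a compact neighborhood $K$ of $e$ in $\Sigma$ on which every map $g\mapsto gx_i$ is injective. The sets $Kx_i$ have the same positive measure, so a maximal disjoint family of them is finite. Hence the sequence stays in a finite union of compact sets $K^{-1}Kx_j$, and $y\in\Sigma x$.
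\end{proof}

\section{An algebraic statement}\label{sec:alg}

Let $p$ be the characteristic of $k$ if this is positive, and let $p=1$ otherwise. If $q$ is a power of $p$, then $k^q=\{t^q:t\in k\}$ is a closed subfield with $[k:k^q]=q$. A subset of a finite dimensional $k$-vector space is {\it $k^q$-closed} if it is defined by polynomial equations over $k^q$ in $k^q$-linear coordinates. A polynomial map over $k$ is also polynomial over $k^q$, so preimages of $k^q$-closed sets under such a map are $k^q$-closed.

\begin{prop}[Cf.~\cite{MS}, Proposition 4.1]\label{prop:alg}
A subgroup $N\subset W^+$ which is normalized by $\la(k^\times)$ is $k^q$-closed in $\gfr$ for some power $q$ of $p$.
\end{prop}

The proof rests on the following identity.

\begin{lem}\label{lem:identity}
Let $j=rm\geq1$, where $r$ is a power of $p$ and $m$ is invertible in $k$. There are finitely many $a_i,b_i\in k$ and signs $\epsilon_i=\pm1$ such that $\sum_i\epsilon_i(a_it+b_i)^j=t^r$ in $k[t]$.
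\end{lem}

\begin{proof}
The additive group $R$ generated by the $m$-th powers in $k$ is an infinite ring. It is a field, since $x^{-1}=x^{m-1}(x^{-1})^m$. The additive group $A$ generated by the polynomials $(at+b)^m$ is a vector space over $R$. Let $b$ take $m+1$ distinct values in $R$ and invert the Vandermonde matrix. This shows that each term $\binom mi(at)^i$ lies in $A$. Taking $i=1$ and $a=1/m$ gives $t\in A$. Now raise the resulting identity to the power $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Let $N_j=N\cap(1+\bigoplus_{i\geq j}\gfr_i)$. Then $N_1=N$, and $N_j=\{e\}$ for large $j$. Write $j=rm$ as in Lemma~\ref{lem:identity}. It suffices to show that if $N_{j+1}$ is $k^q$-closed, then $N_j$ is $k^{qr}$-closed.

Taking the $\gfr_j$-component is a homomorphism $\pi_j:N_j\to\gfr_j$ with kernel $N_{j+1}$. For $u\in N_j$, use \eqref{eq:curve} and Lemma~\ref{lem:identity} to define
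\[
c_u(t)=\prod_iu(a_it+b_i)^{\epsilon_i}.
\]
This is a polynomial map $k\to N_j$, and $\pi_j(c_u(t))=t^r\pi_j(u)$. In particular $\pi_j(N_j)$ is a $k^r$-subspace. Choose $u_1,\dots,u_l\in N_j$ whose images $e_1,\dots,e_l$ form a basis of it. Extend this to a $k^r$-basis $e_1,\dots,e_n$ of $\wfr^+$ consisting of weight vectors. For $y\in k^{\oplus n}$ put
\[
\Phi(y)=\sum_{i=1}^ny_i^re_i,\qquad f(y)=(1+\Phi(y))\prod_{i=1}^lc_{u_i}(-y_i).
\]
If $1+\Phi(y)\in N_j$, then its image under $\pi_j$ is $\sum_{i\leq l}y_i^re_i$, so $f(y)\in N_{j+1}$. Conversely, $f(y)\in N_{j+1}$ implies $1+\Phi(y)\in N_j$. As $\Phi:k^{\oplus n}\to\wfr^+$ is bijective, we obtain
\[
N_j=1+\Phi\bigl(f^{-1}(N_{j+1})\bigr).
\]
The set $f^{-1}(N_{j+1})$ is $k^q$-closed, because $f$ is polynomial. The bijection $\Phi$ is additive and $\Phi(cy)=c^r\Phi(y)$. So it takes a $k^q$-basis to a $k^{qr}$-basis, and raises the coordinates to the power $r$. Raising the defining equations to the power $r$, we see that $\Phi$ takes $k^q$-closed sets to $k^{qr}$-closed sets.
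\end{proof}

\section{Polynomial divergence and the basic lemma}\label{sec:basic}

\subsection{The subgroups $\ucal$, $\fcal$ and $Q$}
Let $\ucal=\Sigma\cap W^+$. This group contains $U$ and is normalized by $\la(k^\times)$. It consists of the $g\in\Sigma$ with $\la(t)g\la(t)^{-1}\to e$ as $t\to0$, and it does not change when we restrict scalars. By Proposition~\ref{prop:alg} we may therefore assume that $\ucal$ is algebraic. The element $s$ is chosen after this last change of field.

Apply Lemma~\ref{lem:section} to $N=\ucal$, and keep its notation $\vcal,\psf,\vsf,\usf,\Psi,O,B$. Let $\zsf(g)$ be the $Z$-component of $\psf(g)$. Within $P^-W^+$, the zero set of $\Psi$ is $P^-\ucal$. The set $B$ is Zariski dense in $\ucal$, because for $u\in\ucal$ the polynomial curve \eqref{eq:curve} lies in $B$ for small $t$.

Let $Y$ be the Zariski closure of $P^-\ucal$ in $G$, so that $Y\cap P^-W^+=P^-\ucal$. As in~\cite{MT}, put
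\[
\fcal=\{g\in G:Yg\subset Y\},\qquad\ucal^-=\fcal\cap W^-.
\]
The set $\fcal$ is Zariski closed and is contained in $Y$. It is a group, since $Yg\subset Y$ implies $Yg=Y$ by the Noetherian property. It contains $\ucal$. It also contains $Z\cap\Sigma$, which lies in $P^-$ and normalizes $\ucal$. Hence
\[
Q=(Z\cap\Sigma)\,\ucal^-
\]
is a closed subgroup of $P^-$ containing $s$.

Let $\alpha\geq1$ and $\beta\geq1$ be the factors by which $\tau$ and $\tau^{-1}$ multiply the Haar measures of $\ucal$ and $\ucal^-$, respectively.

\begin{lem}[Cf.~\cite{MS}, \S6]\label{lem:moduli}
We have $\beta\leq\alpha$.
\end{lem}

\begin{proof}
Let $\ffr=\Lie(\fcal\cap\GL_d(k))$. Near $e$ the group $\fcal$ lies in $P^-\ucal$, so
\[
\Lie(\ucal^-)\subset\ffr\subset\wfr^-\oplus\gfr_0\oplus\Lie(\ucal).
\]
Therefore $|\det(\tau|_\ffr)|\leq\alpha/\beta$. The line $\wedge^{\dim\ffr}\ffr\subset\wedge^{\dim\ffr}\gfr$ is preserved by $s$ and by $U$, and $U$ fixes it pointwise, being unipotent. Now (c) gives $|\det(\tau|_\ffr)|\geq1$.
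\end{proof}

\subsection{A set of uniform convergence}
The measure $\mu$ is ergodic under $\ucal$, since $U\subset\ucal$. It is also ergodic under $s$: if $f\in L^2(\mu)$ is $s$-invariant and $u\in U$, then $\|uf-f\|_2=\|\tau^{-n}(u)f-f\|_2\to0$. Call $x\in X$ {\it generic} if
\[
\frac1n\sum_{i=0}^{n-1}f(s^{-i}x)\to\mu(f)\quad\text{for all }f\in C_c(X).
\]
By Birkhoff's theorem almost every point is generic. The set of generic points is invariant under $Z\cap\Sigma$.

We also use the pointwise ergodic theorem for amenable groups~\cite[Thm.~1.2]{L}. It says that, for an ergodic action, the averages of an integrable function over a F{\o}lner sequence of compact sets $F_n$ converge almost everywhere to its integral, provided that $|\bigcup_{i<n}F_i^{-1}F_n|/|F_n|$ is bounded. Since $\tau^{-1}$ contracts the nilpotent group $\ucal$, these conditions hold for $F_n=\tau^n(A)$ whenever $A\subset\ucal$ is compact and $|A|>0$.

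Apply this, together with Egorov's theorem, to a countable dense family of $f\in C_c(X)$ and to countably many $A$ whose indicator functions span a dense subspace of $L^1(\ucal)$. We obtain a compact set $\Omega$ of generic points, with $\mu(\Omega)>9/10$, such that for all $f\in C_c(X)$ and $\phi\in L^1(\ucal)$
\begin{equation}\label{eq:uniform}
\int_\ucal\phi(u)f(\tau^n(u)x)\,du\to\mu(f)\int_\ucal\phi(u)\,du\quad\text{uniformly in }x\in\Omega.
\end{equation}
We fix $\Omega$, and write
\[
\Delta=\{g\in G:g\Omega\cap\Omega\neq\emptyset\}
\]
for the set of displacements between its points.

\subsection{The basic lemma}
The rest of this section is devoted to the following statement.

\begin{basic}[Cf.~\cite{MT}, \S\S7--8]
Every sufficiently small box $O_1\subset\Int O$ has the following properties.
\begin{enumerate}
\item Suppose that $g_i\in\Delta\cap O_1$, that $n_i\to\infty$, and that the elements $\tau^{-n_i}(g_i)$ lie in $O$ and converge to $h$. Then $h\in Q$.
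\item $\Delta\cap O_1\cap P^+\subset\Sigma$.
\end{enumerate}
\end{basic}

We measure the divergence of the $\ucal$-orbits of $x$ and $gx$ by
\[
\sigma_n(g)=\sup_{u\in B}\|\Psi(\tau^n(u)g)\|.
\]
The maps $u\mapsto\Psi(\tau^n(u)g)$ lie in one finite dimensional space, that of polynomial maps on $\ucal$ of degree at most $\deg\Psi$. As $B$ is Zariski dense in $\ucal$, the suprema over $B$ and over $\tau(B)$ are two norms on this space. So there is $\kappa\geq1$ with
\begin{equation}\label{eq:doubling}
\sigma_{n+1}(g)\leq\kappa\,\sigma_n(g)\quad\text{for all $n$ and $g$.}
\end{equation}
The next lemma says that, for typical pairs, bounded divergence is in fact negligible.

\begin{lem}\label{lem:drift}
Suppose that $g_i\in\Delta\cap O$, that $n_i\to\infty$, and that the elements $h_i=\tau^{-n_i}(g_i)$ lie in $O$ and converge to $h$. If $\sigma_{n_i}(g_i)$ is bounded, then $\sigma_{n_i}(g_i)\to0$ and $h\in Q$.
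\end{lem}

\begin{proof}
It suffices to prove this along some subsequence of any given subsequence. So assume that the polynomial maps $u\mapsto\Psi(\tau^{n_i}(u)g_i)$ converge. For $u\in B$ we have $\tau^{n_i}(u)g_i=\tau^{n_i}(uh_i)$, and $D(uh_i)\to D(uh)$ uniformly, with $|D|$ bounded below on $OO$. Hence $\vsf(\tau^{n_i}(u)g_i)$ converges uniformly on $B$ to a continuous map $\psi:B\to\vcal$. Factoring $uh_i$ and applying $\tau^{n_i}$, we get
\begin{equation}\label{eq:drift}
\tau^{n_i}(u)g_i=\delta_i(u)\,\tau^{n_i}(\usf(uh_i)),
\end{equation}
where, uniformly on $B$,
\[
\delta_i(u)=\tau^{n_i}(\psf(uh_i))\,\vsf(\tau^{n_i}(u)g_i)\longrightarrow\delta(u):=\zsf(uh)\psi(u).
\]

We claim that $\delta(u_0)\in\Sigma$ for every $u_0\in B$. Let $f\in C_c(X)$ and $\vare>0$. Choose a probability density $\phi$ on $B$, concentrated so near $u_0$ that $\|f\circ\delta_i(u)-f\circ\delta(u_0)\|_\infty\leq\vare$ whenever $\phi(u)\neq0$ and $i$ is large. Choose $x_i\in\Omega$ with $g_ix_i\in\Omega$. By \eqref{eq:drift} and Lemma~\ref{lem:section}(3), for large $i$,
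\[
\Bigl|\int\phi(u)f\bigl(\tau^{n_i}(u)g_ix_i\bigr)\,du-\int\phi_{h_i}(u)f\bigl(\delta(u_0)\tau^{n_i}(u)x_i\bigr)\,du\Bigr|\leq\vare.
\]
Moreover $\phi_{h_i}\to\phi_h$ in $L^1(\ucal)$. By \eqref{eq:uniform} the two integrals tend to $\mu(f)$ and $\mu(f\circ\delta(u_0))$. As $\vare$ is arbitrary, the claim follows.

The group $\Sigma$ is closed and contains $s$, so $\zsf(uh)=\lim_n\tau^{-n}(\delta(u))\in\Sigma$. Therefore
\[
\psi(u)\in\Sigma\cap\vcal=\ucal\cap\vcal=\{e\}\quad\text{for all }u\in B,
\]
which means that $\sigma_{n_i}(g_i)\to0$.

For $u\in B$ we now have $\Psi(uh)=\lim\tau^{-n_i}\Psi(\tau^{n_i}(u)g_i)=0$, so $Bh\subset Y$. By Zariski density $\ucal h\subset Y$. Hence $P^-\ucal h\subset Y$, and $h\in\fcal$. Since the $g_i$ are bounded, $h\in P^-$. Thus $h=\zsf(h)w$ with $w\in W^-$. We have seen that $\zsf(h)\in Z\cap\Sigma\subset\fcal$, so $w\in\ucal^-$ and $h\in Q$.
\end{proof}

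\begin{proof}[Proof of the Basic Lemma]
By Lemma~\ref{lem:drift} and the compactness of $O$, there is $n_0$ such that
\[
\sigma_n(g)\leq\kappa\ \Longrightarrow\ \sigma_n(g)\leq1\qquad\text{for $n\geq n_0$ and $g\in\Delta\cap O\cap\tau^n(O)$.}
\]
Since $\sigma_{n_0}$ is continuous and vanishes at $e$, we have $\sigma_{n_0}\leq1$ on any small box $O_1$. Induction on $n$, using \eqref{eq:convex} and \eqref{eq:doubling}, now gives
\[
\sigma_n(g)\leq1\qquad\text{for $n\geq n_0$ and $g\in\Delta\cap O_1\cap\tau^n(O)$.}
\]
So the boundedness assumption in Lemma~\ref{lem:drift} is automatic when $g_i\in O_1$. This proves (1).

For (2), let $g=zw\in\Delta\cap O_1$ with $z\in Z$ and $w\in W^+$. The elements $\tau^{-n}(g)$ lie in $O$ and converge to $z$, so Lemma~\ref{lem:drift} applies to the constant sequence $g$. It gives $z\in Q\cap Z\subset\Sigma$, and $\|\Psi(g)\|\leq\sigma_n(g)\to0$. The latter means that $w\in\ucal$. Hence $g\in\Sigma$.
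\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $O_1$ as in the Basic Lemma, so small that $g\mapsto gx$ is injective on $O_1O_1$ for every $x\in\Omega$. Let $\pi:G\to X$ be the projection.

\subsection{A counting argument}\label{sec:count}
Our next goal is the following.

\begin{prop}\label{prop:count}
The measure $\mu$ is invariant under $\ucal^-$.
\end{prop}

We need three lemmas. The first is a criterion for invariance.

\begin{lem}\label{lem:hopf}
If $\ucal^-\not\subset\Sigma$, then for every $x\in X$ the set $\{h\in Q:hx\text{ is generic}\}$ is Haar null in $Q$.
\end{lem}

\begin{proof}
Otherwise this Borel set contains a compact set $T$ of positive left Haar measure. Let $w\in\ucal^-$ and $f\in C_c(X)$. Since $ws^{-n}=s^{-n}\tau^n(w)$ and $\tau^n(w)\to e$,
\[
\Bigl|\int_Tf(ws^{-n}hx)\,dh-\int_Tf(s^{-n}hx)\,dh\Bigr|\leq\|f\|_\infty\,|\tau^n(w)T\bigtriangleup T|\to0.
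\]
Averaging over $n$ and using dominated convergence, we get $\mu(f\circ w)=\mu(f)$. So $\ucal^-\subset\Sigma$.
\end{proof}

An {\it $n$-cell} is a compact set $E\subset G$ such that
\[
\pi(E)\subset\Omega\quad\text{and}\quad EE^{-1}\subset O_1\cap\tau^n(O_1).
\]
Note that $EE^{-1}\subset\Delta$. An $n$-cell is {\it good} if, in addition, $s^{-n}\pi(E)\subset\Omega$.

\begin{lem}\label{lem:mass}
If $E$ is a good $n$-cell, then $\mu(\pi(E))\leq\alpha^{-n}$.
\end{lem}

\begin{proof}
Let $B_1=\ucal\cap O_1$. Suppose $u\pi(a)=u'\pi(a')$ with $u,u'\in\tau^n(B_1)$ and $a,a'\in E$. The elements $\tau^{-n}(u)$ and $\tau^{-n}(u'a'a^{-1})$ lie in $O_1O_1$ and agree on the point $s^{-n}\pi(a)\in\Omega$. So they are equal, and $u'^{-1}u=a'a^{-1}\in B_1$. Thus, for any $x\in X$, the set of $u\in\tau^n(B_1)$ with $x\in u\pi(E)$ has measure at most $|B_1|$. Integrating over $x$ and using the $\ucal$-invariance of $\mu$, we get $\alpha^n|B_1|\,\mu(\pi(E))\leq|B_1|$.
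\end{proof}

\begin{lem}\label{lem:subdivide}
Suppose $\ucal^-\not\subset\Sigma$. There is $C\geq1$ with the following property. For every $\eta>0$ there is $m\geq1$ such that, for all large $n$,
\begin{enumerate}
\item every $n$-cell is a union of at most $C\beta^m$ sets which are $(n+m)$-cells;
\item every good $n$-cell is a union of at most $\eta\beta^m$ such sets.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1. The constants.} Choose boxes $O_2$ and $O_3$ with $O_2O_2^{-1}\subset O_1$ and $O_3^{-1}O_3\subset\Int O_2$. Put $A=Q\cap O_3$ and $A_m=\tau^m(A)$. These compact sets decrease to a subset $A_\infty$ of $Z\cap\Sigma$. We use right Haar measure on $Q$. Since $\tau$ is trivial on $Z$, we have $|A_m|=\beta^{-m}|A|$. Define
\[
T=Q\cap O_1,\qquad C=|AT|/|A|,\qquad T_x=\{h\in T:hx\in\Omega\}\quad(x\in\Omega).
\]
If $h\in A_\infty T_x=\bigcap_mA_mT_x$, then $hx$ is generic. By Lemma~\ref{lem:hopf}, $|A_mT_x|$ decreases to $0$ for each $x\in\Omega$. The sets $A_mT_x$ are the fibers of a compact subset of $\Omega\times Q$, so $x\mapsto|A_mT_x|$ is upper semicontinuous. As $\Omega$ is compact, we can fix $m$ with
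\begin{equation}\label{eq:porous}
|A_mT_x|<\eta|A|\quad\text{for all }x\in\Omega.
\end{equation}

{\it Step 2. Subdivision.} Given an $n$-cell $E$, choose points $a_1,a_2,\ldots\in E$ successively, subject to
\begin{equation}\label{eq:separated}
a_ja_i^{-1}\notin\tau^{n+m}(O_2)\quad\text{for }i<j.
\end{equation}
By compactness the process stops. Then $E$ is the union of the $(n+m)$-cells $E\cap\tau^{n+m}(O_2)a_i$. It remains to bound the number of points.

{\it Step 3. The bound.} Fix an integer $M\geq1$, and suppose that for arbitrarily large $n$ some $n$-cell yields at least $M$ points. Along a subsequence,
\[
\tau^{-n}(a_ja_1^{-1})\to h_j\quad(1\leq j\leq M),
\]
and $h_j\in T$ by part (1) of the Basic Lemma. By \eqref{eq:separated}, $h_jh_i^{-1}\notin\tau^m(\Int O_2)$ for $i<j$. So the sets $A_mh_j$ are pairwise disjoint. They lie in $AT$, and therefore $M\leq C\beta^m$.

If the cells are good, we may assume that $s^{-n}\pi(a_1)\to x\in\Omega$. Then $h_jx=\lim s^{-n}\pi(a_j)\in\Omega$. So the sets $A_mh_j$ lie in $A_mT_x$, and \eqref{eq:porous} gives $M\leq\eta\beta^m$.
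\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Suppose $\ucal^-\not\subset\Sigma$. Apply Lemma~\ref{lem:subdivide} with $\eta$ so small that $2C\sqrt\eta<1$. Let its conclusions hold for $n\geq n_*\geq0$, and put $n_j=n_*+jm$. Choose a compact set $K\subset G$ with $\pi(K)=\Omega$. It is a union of finitely many $n_*$-cells, say $C_0$ of them.

Let $J\geq1$. For each $I\subset\{0,\dots,J-1\}$ with $\#I\geq J/2$, consider the compact set
\[
K_I=\{a\in K:s^{-n_j}\pi(a)\in\Omega\text{ for all }j\in I\cup\{J\}\}.
\]
It is a union of at most $C_0$ sets which are $n_*$-cells. For $j\in I\cup\{J\}$, any $n_j$-cell inside $K_I$ is good. Subdividing $J$ times, we write $K_I$ as a union of at most $C_0C^J\eta^{J/2}\beta^{mJ}$ good $n_J$-cells. Lemmas~\ref{lem:mass} and~\ref{lem:moduli} give $\mu(\pi(K_I))\leq C_0(C\sqrt\eta)^J$. There are at most $2^J$ sets $I$, so
\[
\mu\Bigl(\bigcup_I\pi(K_I)\Bigr)\leq C_0(2C\sqrt\eta)^J\to0\quad\text{as }J\to\infty.
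\]

On the other hand, let $x$ lie outside this union. Then $x\notin\Omega$, or $s^{-n_J}x\notin\Omega$, or $s^{-n_j}x\notin\Omega$ for more than half of the $j<J$. By $s$-invariance and Markov's inequality, these events have measure at most $1/10$, $1/10$ and $2/10$. So the union has measure at least $6/10$ for every $J$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}
Apply Lemma~\ref{lem:section} to $N=\ucal^-$, with the roles of $W^+$ and $W^-$ exchanged. Denote the resulting objects by $\vcal^-$, $\usf^-$ and $B^-$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:reduction} and~\ref{lem:orbit}, it remains to find a $\Sigma$-orbit of positive measure.

{\it Step 1. Every $g\in\Delta\cap P^+\vcal^-$ close enough to $e$ lies in $\Sigma$.}

Otherwise there are elements $g_i=b_iv_i\in\Delta\setminus\Sigma$, with $b_i\in P^+$ and $v_i\in\vcal^-$ both tending to $e$. By part (2) of the Basic Lemma, $v_i\neq e$ for large $i$. Let $n_i$ be the largest integer with $\tau^{-n_i}(v_i)\in O_1$. Then $n_i\to\infty$, and along a subsequence $\tau^{-n_i}(v_i)\to v\in\vcal^-\cap O_1$. We have $v\neq e$, since $\tau^{-1}(v)\notin\Int O_1$. Also $\tau^{-n_i}(b_i)\to e$, so $\tau^{-n_i}(g_i)\to v\in\Int O$. Part (1) of the Basic Lemma gives
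\[
v\in Q\cap\vcal^-=\ucal^-\cap\vcal^-=\{e\},
\]
a contradiction.

{\it Step 2. Moving two points along $\ucal^-$.}

Let $\Omega'$ be the set of $x\in X$ with
\[
|\{u\in B^-:ux\in\Omega\}|>\tfrac23|B^-|.
\]
By Proposition~\ref{prop:count}, Fubini's theorem and Markov's inequality, $\mu(\Omega')\geq7/10$. Fix $x\in\Omega'$ all of whose neighborhoods meet $\Omega'$ in positive measure. We show that $g\in\Sigma$ whenever $gx\in\Omega'$ and $g$ is close enough to $e$. This will give $\mu(\Sigma x)>0$.

Let $\phi$ be the indicator function of $B^-$. By Lemma~\ref{lem:section}(3), $\|\phi_g-\phi\|_1<\frac13|B^-|$ for $g$ close to $e$. Hence
\[
|\{u\in B^-:\usf^-(ug)x\in\Omega\}|=\int_{\ucal^-}\phi_g(u)1_\Omega(ux)\,du>\tfrac13|B^-|.
\]
Since $gx\in\Omega'$, some $u\in B^-$ satisfies both $ugx\in\Omega$ and $\usf^-(ug)x\in\Omega$. For this $u$,
\[
g'=ug\,\usf^-(ug)^{-1}\in\Delta\cap P^+\vcal^-.
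\]
As $g\to e$, we have $ug\,\usf^-(ug)^{-1}\to e$ uniformly in $u\in B^-$. So $g'\in\Sigma$ by Step~1, and $g\in\ucal^-g'\,\ucal^-\subset\Sigma$. This completes the proof.
\end{proof}

\end{document}
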